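# A one-multiplier proof of local well-posedness for the quasilinear ultrahyperbolic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kenig, Ponce, Rolvung and Vega on large-data local solvability of quasilinear Schrödinger equations with a non-trapping, possibly indefinite, principal part. Earlier proofs couple a local smoothing estimate to a renormalized energy estimate. We replace both by Gronwall's inequality for one positive quadratic form. Its symbol is classical and is found by an elementary pointwise computation. The only microlocal tools are the standard symbol calculus and the sharp Gårding inequality.

## 1. Introduction

### 1.1. The theorem

Write $r=\langle x\rangle=(1+|x|^2)^{1/2}$, $\|\cdot\|=\|\cdot\|_{L^2(\mathbb R^n)}$ and $U=(u,\nabla u)\in\mathbb C^{n+1}$. Repeated indices are summed. Consider

$$
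\partial_tu=\mathcal N(u)+f,\qquad u(0)=u_0, \tag{1}
$$

$$
\mathcal N(u)=-i\,a_{jl}\,\partial_j\partial_lu+b_1\cdot\nabla u+b_2\cdot\nabla\bar u+c_1u+c_2\bar u .
$$

The coefficients are functions of $(x,t,U)\in\mathbb R^n\times[0,1]\times\mathbb C^{n+1}$. Smoothness is meant in the real sense, so dependence on $\bar U$ is included. Fix a diagonal matrix $A_\infty$ with entries $\pm1$ and an integer $N\ge2$. We assume:

**(A)** The coefficients are smooth, and they and all their derivatives are bounded when $U$ is bounded. The matrix $a=(a_{jl})$ is real and symmetric.

**(B)** At $U=0$ we have $|a-A_\infty|+|\nabla_xa|+|b_1|+|b_2|\le Cr^{-N}$.

A real symmetric matrix $A(x)$ is *non-trapping* if $x$ is unbounded on every forward bicharacteristic of $A(x)\xi\cdot\xi$ with $\xi\ne0$. Section 2 shows that this is equivalent to the finiteness of a number $\ell(A)$, which serves as the non-trapping constant. Given integers $k,s$, put

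$$
\|u\|_W=\sum_{|\alpha|\le k}\|r^N\partial^\alpha u\|,\qquad Y=W\cap H^s .
$$

**Theorem 1.** *There is $k_0(n)$ with the following property. Assume (A), (B), $k\ge k_0$ and $s\ge k+N+2$. Suppose that*

$$
\|u_0\|_Y+\int_0^1\|f(t)\|_Y\,dt\le\lambda
$$

*and that $A_0=a(x,0,u_0,\nabla u_0)$ is non-trapping, say $\ell(A_0)\le L$. Then there is $T_*\in(0,1]$, depending only on $n,N,k,s,\lambda,L$ and the bounds in (A), (B), such that whenever*

$$
T+\int_0^T\|f(t)\|\,dt\le T_*, \tag{2}
$$

*problem (1) has a solution with*

$$
u\in C([0,T];W\cap H^{s-1})\cap L^\infty(0,T;H^s),\qquad \partial_tu-f\in C([0,T];H^{s-3}). \tag{3}
$$

*It is unique in $C([0,T];W)$. If also $u_0\in H^{s'}$ and $f\in L^1H^{s'}$ for an integer $s'>s$, then (3) holds with $s'$ in place of $s$, on the same interval.*

This is the main theorem of [KPRV2]. Hypotheses (H1)–(H4) there imply (A) and (B) with $N=2$. Taking $k=s_1$ then covers their whole range $s>s_1+4$, with weight exponent $N(n)=2$.

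Three points in the printed statement (arXiv version) need care. In each case the reading adopted here is forced.

1. The principal part is printed as $-i\partial_j(a_{jl}\partial_lu)$. If $a$ does not depend on $\nabla u$, this is a special case of (1): absorb $-i\partial_j[a_{jl}(x,t,u)]$ into $b_1$. If $a$ depends on $\nabla u$, the principal part must be read as in (1), which is the form used in [MMT, PT]. Those papers note that the divergence form may change the type of the equation. Example A in the appendix shows that existence can then fail.
2. The conclusion $u\in C^1_tH^{s-3}$ holds, by (3), exactly when $f\in C_tH^{s-3}$.
3. Every $f$ satisfies (2) for some $T>0$. The lifespan cannot depend on $f$ through $\lambda$ alone, because a force concentrated near $t=0$ can create trapping at once (Example B).

### 1.2. Previous work

Kenig, Ponce and Vega treated constant indefinite principal parts in [KPV1] and elliptic quasilinear equations in [KPV2]. Marzuola, Metcalfe and Tataru [MMT] lowered the regularity in the elliptic case. Ellipticity allows one to remove the term $b_2\cdot\nabla\bar u$, and this is not possible for indefinite $a$.

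The original proof of Theorem 1 [KPRV1, KPRV2] combines a local smoothing estimate, based on Doi's escape function [D], with an integrating factor in a non-classical symbol class. A calculus for that class has to be developed.

The simplest proof I know for large data and indefinite $a$ is that of Pineau and Taylor [PT]. Following an idea of Jeong and Oh [JO], they truncate the integrating factor in space, which makes it classical. They prove an $L^2$ estimate up to a small multiple of a local energy norm, prove a separate local energy estimate, and combine the two. This needs a quantitative study of the bicharacteristic flow. It also needs operator bounds that are uniform in the truncation radius, which come from a high-frequency Calderón–Vaillancourt theorem. Their theorem concerns autonomous equations and holds at much lower regularity, which is not attempted here.

The energy method of Shao and Zhou [SZ] covers indefinite $a$ for small data only.

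### 1.3. What is new

Let $X$ be the normalized Hamilton field, let $\beta$ be the real part of the normalized first-order symbol acting on $u$, and put $\check q(x,\xi)=q(x,-\xi)$. We show that the pointwise inequality

$$
Xq-\beta q\ \ge\ r^{-2}\bigl(1+\Lambda|q-\check q|\bigr)
$$

has a positive solution $q$ in the classical class $S^0_{1,0}$, however large $\Lambda$ is (Lemma 3). The term $b_2\cdot\nabla\bar u$ interacts only with $q-\check q$. Hence the energy with symbol $q$ satisfies Gronwall's inequality by itself.

This removes the following steps of the earlier proofs.

* There is no local smoothing estimate and no space-time norm, so there are no two estimates to close against each other.
* No operator is inverted, and no operator norm is tracked in terms of the truncation radius. All parameters are fixed before anything is quantized.
* No derivatives of the flow are estimated, and Doi's lemma is not used. Stability of non-trapping follows by integrating the same inequality along rays.

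Several ingredients of $q$ have antecedents. Even integrating factors come from [KPV1, KPRV1], and exponentiated escape functions from [D, KPRV1]. A spatial truncation compensated by a monotone exterior symbol comes from [JO, PT]. The new step is to balance these in one positive symbol. The nonlinear argument is the usual artificial viscosity method, as in [KPV2], and is given in full.

## 2. Rays

Let $A\in C^2_b(\mathbb R^n)$ be real and symmetric, with $|A-A_\infty|+|\nabla A|\le\Lambda r^{-2}$. Put $h(x,\xi)=A(x)\xi\cdot\xi$. Identify functions of $(x,\omega)\in\Sigma=\mathbb R^n\times\mathbb S^{n-1}$ with functions homogeneous of degree zero in $\xi$. On these, the normalized Hamilton field $(2|\xi|)^{-1}H_h$ acts as

$$
X=X_A=A\omega\cdot\nabla_x-\tfrac12\nabla_xh(x,\omega)\cdot\nabla_\omega ,
$$

where $\nabla_\omega$ is the spherical gradient. This is a bounded $C^1$ vector field on $\Sigma$, so it has a global $C^1$ flow $\Phi_\tau$. Its orbits, called *rays*, are the reparametrized projections of the bicharacteristics.

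The words *even* and *odd* refer to $\omega\mapsto-\omega$. This map conjugates $\Phi_\tau$ to $\Phi_{-\tau}$. Define

$$
\ell(A)=\sup_{z\in\Sigma}\int_{\mathbb R}r(\Phi_\tau z)^{-2}\,d\tau .
$$

If $\ell(A)<\infty$, then $A$ is clearly non-trapping. For the converse we use the odd function $g=x\cdot A_\infty\omega$. Since $A_\infty^2=I$,

$$
1+g^2\le r^2,\qquad |Xg-1|+|rXr-g|\le C_\Lambda/r . \tag{4}
$$

**Lemma 2.** *Let $A$ be non-trapping. Then $\ell(A)<\infty$. For $F\in C^1_c(\Sigma)$, the function*

$$
\mathcal IF=\frac12\int_0^\infty(F\circ\Phi_{-\tau}-F\circ\Phi_\tau)\,d\tau
$$

*is $C^1$ and satisfies $X\mathcal IF=F$ and $|\mathcal IF|\le\ell(A)\sup r^2|F|$. The map $\mathcal I$ exchanges even and odd functions.*

*Proof.* Take any $\rho>1+2C_\Lambda$. For $r\ge\rho$ we have $Xg\ge\frac12$ and $|rXr-g|\le\frac12$. Both $r$ and $g$ therefore increase along rays in the open set $\mathcal O=\{r>\rho,\ g>1\}$, so this set is forward invariant.

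A forward ray starting in $\{r\le\rho\}$ is unbounded and has bounded speed. So at some time it crosses $r=\rho$ and then stays in $r>\rho$ for four units of time. At the crossing $Xr\ge0$, hence $g\ge-\frac12$. Four units later the ray is in $\mathcal O$.

Thus the increasing open sets $\Phi_{-\tau}\mathcal O$, $\tau>0$, cover the compact set $\{r\le\rho\}$. One of them, say with $\tau=\tau_\rho$, contains it. Consequently, any two visits of a ray to $\{r\le\rho\}$ are at most $\tau_\rho$ apart in time.

By (4),

$$
X\arctan g\ge\tfrac12r^{-2}-C\,\mathbf 1_{\{r\le\rho\}}.
$$

Integrating along a ray gives $\ell(A)\le2\pi+2C\tau_\rho$.

Since $\rho$ may be arbitrarily large, the integral defining $\mathcal IF$ runs over a fixed finite interval on each compact subset of $\Sigma$. So $\mathcal IF\in C^1$. The other assertions follow directly from the formula. ∎

## 3. The multiplier

Let $\mathcal C_\Lambda$ be the set of pairs $(A,\beta)$, with $A(x)$ real symmetric and $\beta$ a real odd function on $\Sigma$, such that

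$$
\|A\|_{W^{3,\infty}}+\|\beta\|_{W^{2,\infty}}\le\Lambda,\qquad |A-A_\infty|+|\nabla A|+|\beta|\le\Lambda r^{-2}.
$$

Give it the metric $\|A-A'\|_{C^1}+\|\beta-\beta'\|_{L^\infty}$. It is compact, by the Arzelà–Ascoli theorem and the uniform decay.

**Lemma 3.** *Let $(A_0,\beta_0)\in\mathcal C_\Lambda$ with $A_0$ non-trapping. There is $q\in C_b^\infty(\Sigma)$ with $\inf q>0$ such that*

$$
X_Aq-\beta q\ \ge\ r^{-2}\bigl(1+\Lambda|q-\check q|\bigr) \tag{5}
$$

*for all $(A,\beta)$ in a neighbourhood of $(A_0,\beta_0)$ in $\mathcal C_\Lambda$.*

*Proof.* We take $q$ to be a large multiple of $e^\psi$. It suffices to find a real $\psi\in C_b^\infty(\Sigma)$ and $c>0$ such that, in a neighbourhood of $(A_0,\beta_0)$,

$$
\mathcal D:=X_A\psi-\beta-\Lambda r^{-2}\bigl|1-e^{\check\psi-\psi}\bigr|\ \ge\ c\,r^{-2}. \tag{6}
$$

Put $L=\ell(A_0)$. A radius $R\ge1$ will be chosen last. The constants $C,C_1,K,\kappa,\delta$ below do not depend on it.

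*Step 1: elementary bounds.* Let $\chi=\chi_0(r/R)$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Put

$$
p=\frac g{R+r},\qquad G=\frac R{(R+r)^2},\qquad E=\frac1{r(R+r)} .
$$

Then $p\in C_b^\infty(\Sigma)$ is odd and $|p|\le1$. For every pair in $\mathcal C_\Lambda$,

$$
X_Ap\ge G-CE,\qquad |X_A\chi|\le C_1G,\qquad r^{-2}|p|\le E,\qquad (1-\chi^2)r^{-2}\le2E. \tag{7}
$$

The last three bounds are immediate. For the first, (4) gives $gX_Ar\le r+C/r$, so

$$
X_Ap=\frac{X_Ag}{R+r}-\frac{g\,X_Ar}{(R+r)^2}\ge\frac1{R+r}-\frac r{(R+r)^2}-CE=G-CE .
$$

*Step 2: the formula.* With $X=X_{A_0}$ and $\mathcal I$ from Lemma 2, define

$$
\phi=\mathcal I(\chi\beta_0),\qquad \sigma=\frac{\sinh\bigl(\kappa\,\mathcal I(\chi r^{-2})\bigr)}{\sinh(\kappa L)},\qquad \boxed{\ \psi=\chi\,(\phi+\sigma)+Kp\ }
$$

where $K=1+C_1(1+\Lambda L)$ and $\kappa=4\Lambda e^{2+2K}$. The function $\phi$ will cancel $\beta_0$, the function $\sigma$ will dominate the last term of $\mathcal D$, and $Kp$ will pay for the cutoff.

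By Lemma 2, $\phi$ is even with $|\phi|\le\Lambda L$, and $\sigma$ is odd with $|\sigma|\le1$. Since $2\cosh\ge1+|\sinh|$,

$$
X\phi=\chi\beta_0,\qquad X\sigma\ge\chi r^{-2}\Bigl(\delta+\frac\kappa2|\sigma|\Bigr),\qquad \delta:=\frac{\kappa}{2\sinh(\kappa L)} .
$$

By (7) and the choice of $K$, we have $(\phi+\sigma)X\chi+KXp\ge G-CE$. The last bound in (7) lets us replace $\chi^2$ by $1$ at a cost $CE$. Therefore

$$
X\psi\ge\beta_0+r^{-2}\Bigl(\delta+\frac\kappa2|\sigma|\Bigr)+G-CE .
$$

Since $\phi$ is even, $\psi-\check\psi=2(\chi\sigma+Kp)$. Using $|1-e^y|\le|y|e^{|y|}$, the choice of $\kappa$, and (7), we get

$$
\Lambda r^{-2}\bigl|1-e^{\check\psi-\psi}\bigr|\le\frac\kappa2r^{-2}\bigl(|\sigma|+K|p|\bigr)\le\frac\kappa2r^{-2}|\sigma|+CE .
$$

Subtract, and apply the arithmetic–geometric mean inequality. For the pair $(A_0,\beta_0)$ and large $R$,

$$
\mathcal D\ \ge\ \frac\delta{r^2}+\frac R{(R+r)^2}-\frac C{r(R+r)}\ \ge\ \Bigl(\delta-\frac{C^2}{4R}\Bigr)\frac1{r^2}\ \ge\ \frac\delta{2r^2}. \tag{8}
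$$

*Step 3: nearby pairs and smoothness.* For $r>2R$ we have $\psi=Kp$. There (7) gives, for *every* pair in $\mathcal C_\Lambda$ and large $R$,

$$
\mathcal D\ge G-Cr^{-2}\ge(R/4-C)r^{-2}\ge r^{-2}.
$$

Now fix $R$. On the compact set $\{r\le3R\}$, inequality (8) survives, with $\delta/4$ in place of $\delta/2$, under small changes of $(A,\beta)$ and $C^1$-small changes of $\psi$. Replace $\chi(\phi+\sigma)$ by a $C^1$-close smooth function supported in $\{r<3R\}$. This gives (6). ∎

**Corollary 4.** *Given $\Lambda$ and $L$, there are $\eta>0$, $L'<\infty$ and a finite set $\mathcal Q\subset C_b^\infty(\Sigma)$ of functions with positive infimum, with the following properties. Let $(A_0,\beta_0)\in\mathcal C_\Lambda$ and $\ell(A_0)\le L$.*

1. *Some $q\in\mathcal Q$ satisfies (5) for all $(A,\beta)\in\mathcal C_\Lambda$ within distance $\eta$ of $(A_0,\beta_0)$.*
2. *If $(A,0)\in\mathcal C_\Lambda$ and $\|A-A_0\|_{C^1}\le\eta$, then $\ell(A)\le L'$.*

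*Proof.* By continuous dependence for ODEs and Fatou's lemma, $\{\ell\le L\}$ is closed in $\mathcal C_\Lambda$, hence compact. Cover it by finitely many of the neighbourhoods from Lemma 3, and take $\eta$ smaller than a Lebesgue number of the cover. This proves part 1.

For part 2, apply part 1 to $(A_0,0)$. Then $X_Aq\ge r^{-2}$, and integration along rays gives $\ell(A)\le\sup q$. ∎

## 4. The linear estimate

We use two textbook facts about the classes $S^d=S^d_{1,0}$ and the standard quantization $\operatorname{Op}$. See [H, §18.1], and [LN] for matrix symbols.

* **Calculus.** If $a\in S^d$ and $b\in S^{d'}$, then $\operatorname{Op}(a)$ maps $H^{d}$ boundedly to $L^2$. Its adjoint and transpose have symbols $\bar a$ and $\check a$ modulo $S^{d-1}$. The product $\operatorname{Op}(a)\operatorname{Op}(b)$ has symbol $ab-i\nabla_\xi a\cdot\nabla_xb$ modulo $S^{d+d'-2}$.
* **Sharp Gårding inequality.** If $a\in S^d$ is a non-negative Hermitian matrix for $|\xi|\ge1$, then $\operatorname{Re}\langle\operatorname{Op}(a)V,V\rangle\ge-C\|V\|^2_{H^{(d-1)/2}}$.

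The resulting operator bounds involve finitely many derivatives of the symbols, and their number depends only on $n$ and the orders. We apply them only to symbols of order between $-1$ and $2$. So we can fix $J=J(n)\ge5$ such that every use below needs only a $C^J$ bound on the coefficients. For coefficients that are merely $C^J$, mollify the symbols in $x$, which preserves non-negativity.

Let $A(x,t)$ be real symmetric and let $B_1(x,t),B_2(x,t)\in\mathbb C^n$, for $0\le t\le T\le1$. Assume that $A,B_1$ are absolutely continuous in $t$ with values in $C^1_b$, and that

$$
\begin{gathered}
\|(A,B_1,B_2)(t)\|_{C^J}\le\Lambda,\qquad |A-A_\infty|+|\nabla A|+|B_1|+|B_2|\le\Lambda r^{-2},\\
\int_0^T\|\partial_t(A,B_1)\|_{C^1}\,dt\le\Lambda .
\end{gathered} \tag{9}
$$

For an integer $m\ge0$, and with $h=A\xi\cdot\xi$, put

$$
\mathcal L_mv=-iA_{jl}\partial_j\partial_lv+B_1\cdot\nabla v+B_2\cdot\nabla\bar v+m\operatorname{Op}\bigl(\langle\xi\rangle^{-2}\,\xi\cdot\nabla_xh\bigr)v .
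$$

The last term will arise from commuting the equation with $\langle D\rangle^m$.

**Proposition 5.** *Assume (9) and $\ell(A(t))\le L$ for all $t$. For $0\le\varepsilon\le1$ and $v\in C([0,T];H^4)\cap W^{1,1}(0,T;L^2)$,*

$$
\|v(t)\|\le C\Bigl(\|v(0)\|+\int_0^t\|(\partial_t+\varepsilon\Delta^2-\mathcal L_m)v\|\,dt'\Bigr),\qquad C=C(n,m,\Lambda,L).
$$

*Proof.* Let $P=-\partial_jA_{jl}\partial_l$, a symmetric operator. Then $\mathcal L_mv=iPv+\mathcal Bv+B_2\cdot\nabla\bar v$, where $\mathcal B$ has order one. The real part of the principal symbol of $\mathcal B$ is $|\xi|\beta$, with

$$
\beta=-\operatorname{Im}B_1\cdot\omega-(\partial_jA_{jl})\,\omega_l+m\,\omega\cdot\nabla_xh(x,\omega).
$$

This function is odd. By (9), $t\mapsto(A(t),\beta(t))$ is a path of bounded length in $\mathcal C_{\Lambda'}$, for some $\Lambda'(n,m,\Lambda)\ge\Lambda$. By Corollary 4, we can cut $[0,T]$ into a bounded number of intervals, on each of which one time-independent $q\in\mathcal Q$ satisfies (5). It suffices to treat one such interval. The constants below are uniform because $\mathcal Q$ is finite.

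*The energy.* Cut off homogeneous symbols radially near $\xi=0$, so that $q\in S^0$. Set

$$
Q=\tfrac12\bigl(\operatorname{Op}(q)+\operatorname{Op}(q)^*\bigr)+C_2\langle D\rangle^{-1}.
$$

The sharp Gårding inequality for $q-\inf q$ gives $Q\ge\inf q$ if $C_2$ is large. Thus $\langle Qv,v\rangle$ is comparable to $\|v\|^2$.

*The viscous term.* Since $[\Delta,Q]$ has order one, interpolation gives

$$
\operatorname{Re}\langle Q\Delta^2v,v\rangle\ge c\|\Delta v\|^2-C\|\Delta v\|\,\|v\|_{H^1}\ge-C\|v\|^2. \tag{10}
$$

*The main terms.* The operator $\frac i2[Q,P]$ has principal symbol $-|\xi|X_Aq$. Hence, up to $O(\|v\|^2)$,

$$
\operatorname{Re}\langle Q(iP+\mathcal B)v,v\rangle=-\operatorname{Re}\langle\operatorname{Op}(\mu)v,v\rangle,\qquad \mu=|\xi|(X_Aq-\beta q).
$$

For any operator $\mathcal T$, the number $\langle\mathcal T\bar v,v\rangle=\int(\mathcal T\bar v)\,\bar v$ is unchanged when $\mathcal T$ is replaced by its transpose. So only the even part of the principal symbol of $QB_2\cdot\nabla$ contributes. Up to $O(\|v\|^2)$,

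$$
\langle QB_2\cdot\nabla\bar v,v\rangle=\langle\operatorname{Op}(\nu)\bar v,v\rangle,\qquad \nu=\tfrac i2(q-\check q)\,B_2\cdot\xi .
$$

Put $V=(v,\bar v)$. Using $\overline{\operatorname{Op}(a)v}=\operatorname{Op}(\overline{\check a})\bar v$ and $\check\nu=\nu$, we obtain

$$
2\operatorname{Re}\langle Q\mathcal L_mv,v\rangle=-\operatorname{Re}\Bigl\langle\operatorname{Op}\begin{pmatrix}\mu&-\nu\\-\bar\nu&\check\mu\end{pmatrix}V,V\Bigr\rangle+O(\|v\|^2). \tag{11}
$$

Inequality (5) gives $\mu\ge|\nu|$. Since $\nu$ is even, also $\check\mu\ge|\nu|$. The matrix is therefore non-negative, and the sharp Gårding inequality bounds (11) above by $C\|v\|^2$.

Together with (10), this yields

$$
\frac d{dt}\langle Qv,v\rangle\le C\|v\|^2+C\|v\|\,\|(\partial_t+\varepsilon\Delta^2-\mathcal L_m)v\| .
$$

Gronwall's inequality finishes the proof. ∎

## 5. The nonlinear problem

Take $k_0=J+n+3$. By Sobolev embedding,

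$$
|\partial^\alpha u|\le Cr^{-2}\|u\|_W\qquad(|\alpha|\le J+2). \tag{12}
$$

We use the standard Moser estimates [T, Ch. 13, §3]. First, for integers $d>n/2$, the space $H^d$ is an algebra, and $U\mapsto\Gamma(x,t,U)-\Gamma(x,t,0)$ is Lipschitz on bounded subsets of $H^d$ whenever $\Gamma$ is smooth as in (A). Second,

$$
\|\partial^{\gamma_1}w\cdots\partial^{\gamma_j}w\|\le C\|w\|_{L^\infty}^{j-1}\|w\|_{H^d}\qquad\text{if }|\gamma_1|+\dots+|\gamma_j|\le d, \tag{13}
$$

where the factors may be different components of a vector-valued $w$.

### 5.1. Linearization

Write $\mathcal N(u)=\mathcal F(x,t,U,\nabla^2u)$. Given $u,u'$ with $\|u\|_W,\|u'\|_W\le M$, put $A=a(x,t,U)$. Let $B_1$ and $B_2$ be the averages of $\partial\mathcal F/\partial(\nabla u)$ and $\partial\mathcal F/\partial(\nabla\bar u)$ over the segment from $(U',\nabla^2u')$ to $(U,\nabla^2u')$. We call these the *coefficients of the pair* $(u,u')$. The fundamental theorem of calculus gives

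$$
\|\mathcal N(u)-\mathcal N(u')-\mathcal L_0(u-u')\|\le C(M)\|u-u'\|. \tag{14}
$$

We have $B_j=b_j(x,t,0)+O(|U|+|U'|+|\nabla^2u'|)$. Likewise, $A$ and $\nabla A$ differ from $a(x,t,0)$ and $\nabla_xa(x,t,0)$ by $O(|U|+|\nabla U|)$. So (A), (B) and (12) give the first line of (9), with $\Lambda=\Lambda(M)$.

Suppose also that $u$ and $u'$ solve (1), possibly with added viscous terms $-\varepsilon\Delta^2$, $0\le\varepsilon\le1$, and with forces bounded in $L^1W$. The equations and (12) then bound $\partial_tu$ and $\partial_tu'$ in $L^1_tC^3$. This gives the second line of (9), with $\Lambda$ depending only on $M$ and the bound on the forces.

**Lemma 6.** *Let $u\in H^\infty$, $\|u\|_W\le M$ and $m\ge4$. With the coefficients of the pair $(u,u)$,*

$$
\|\langle D\rangle^m\mathcal N(u)-\mathcal L_m\langle D\rangle^mu\|\le C(m,M)\|u\|_{H^m}.
$$

*Proof.* For $|\alpha|\le m$, expand $\partial^\alpha\mathcal N(u)$ by the chain rule. All terms containing a derivative of $u$ of order greater than $m$ are included in

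$$
\mathcal L_0\partial^\alpha u-i\sum_{d=1}^n\alpha_d(\partial_dA_{jl})\,\partial_j\partial_l\partial^{\alpha-e_d}u
=\mathcal L_0\partial^\alpha u+\operatorname{Op}\bigl(\nabla_\xi(i\xi)^\alpha\cdot\nabla_xh\bigr)u . \tag{15}
$$

Each term in the difference between $\partial^\alpha\mathcal N(u)$ and (15) is a bounded function times a non-empty product of derivatives of $u$ or $\bar u$. Their orders $d_i$ satisfy $d_i\le m$ and $\sum(d_i-1)_+\le m+1$.

Factors of order at most $3$ are bounded. If there is at most one other factor, the term is $O(\|u\|_{H^m})$ in $L^2$. If there are two or more, their orders satisfy $\sum(d_i-3)\le m-3$, and (13) with $w=\nabla^3(u,\bar u)$ gives the same bound.

Expanding $\langle\xi\rangle^{2m}$, we can write $\langle\xi\rangle^m=\sum_{|\alpha|\le m}\theta_\alpha(\xi)(i\xi)^\alpha$ with $\theta_\alpha\in S^0$. Apply $\theta_\alpha(D)$ to (15) and sum over $\alpha$. The commutators $[\theta_\alpha(D),B_j\cdot\nabla]$ are bounded on $L^2$. The commutator $[\theta_\alpha(D),-iA_{jl}\partial_j\partial_l]$ equals $\operatorname{Op}(\nabla_\xi\theta_\alpha\cdot\nabla_xh)$ up to a bounded operator. By the product rule, up to $O(\|u\|_{H^m})$ in $L^2$,

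$$
\langle D\rangle^m\mathcal N(u)=\mathcal L_0\langle D\rangle^mu+\operatorname{Op}\bigl(\nabla_\xi\langle\xi\rangle^m\cdot\nabla_xh\bigr)u=\mathcal L_m\langle D\rangle^mu .
$$

Regarded as acting on $\langle D\rangle^mu$, all operators used here have order at most two. So $J$ does not depend on $m$. ∎

### 5.2. Weights

Write $\mathcal N(u)=-i(A_\infty)_{jl}\partial_j\partial_lu+\mathcal G(t,u)$, and put $Z=W\cap H^{s-2}$. Let $\mathcal S_\varepsilon(t)$ be the Fourier multiplier with symbol $\exp(itA_\infty\xi\cdot\xi-\varepsilon t|\xi|^4)$.

**Lemma 7.**

1. *For $0\le t,\varepsilon\le1$, the operators $\mathcal S_\varepsilon(t)$ are uniformly bounded and strongly continuous in $t$, on both $Y$ and $Z$. Moreover $\|\mathcal S_\varepsilon(t)\|_{Z\to Y}\le C(\varepsilon t)^{-1/2}$.*
2. *The map $\mathcal G:[0,1]\times Y\to Z$ is continuous. On bounded sets it is bounded and Lipschitz in $u$, uniformly in $t$.*

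*Proof.* 1. For Schwartz $u$ and $0\le j\le N$, let $y_j=\sum_{|\alpha|\le k+N-j}\|r^j\partial^\alpha u\|$. One integration by parts (none if $\alpha=0$) and the Cauchy–Schwarz inequality give $y_j^2\le Cy_{j-1}y_{j+1}$ for $0<j<N$. Hence $y_j\le C(y_0+y_N)\le C\|u\|_Z$.

The $\xi$-derivatives of order $j$ of the symbol of $\mathcal S_\varepsilon(t)$ are uniformly $O(\langle\xi\rangle^j)$. Plancherel's theorem and Leibniz's rule give

$$
\|\mathcal S_\varepsilon(t)u\|_W\le C\sum_jy_j\le C\|u\|_Z.
$$

The unweighted bounds are immediate, and strong continuity follows by density.

2. The $H^{s-2}$ bounds follow from the Moser estimates. For the $W$ bounds, split $\mathcal G$ into its linear part, with coefficients evaluated at $U=0$, and a remainder.

Differentiate the linear part at most $k$ times. If $u$ carries at most $k$ derivatives in a resulting term, put the weight $r^N$ on $u$. Otherwise the coefficient is an entry of $a-A_\infty$, $\nabla_xa$, $b_1$ or $b_2$, and it absorbs the weight by (B). Continuity in $t$ follows by dominated convergence.

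Up to complex conjugation of factors, the remainder is a sum of terms $\Gamma(x,t,U)\,\partial^\gamma u\,\partial^{\gamma'}u$ with $|\gamma|\le1$ and $|\gamma'|\le2$. We have

$$
\|\partial^\gamma u\,\partial^{\gamma'}w\|_W\le C\|u\|_Y\|w\|_Y .
$$

Indeed, in each Leibniz term one factor has order at most $(k+3)/2<k-n/2$. That factor times $r^N$ is bounded, and the other factor is in $L^2$. Finally, $W=r^{-N}H^k$. So, by the Moser estimates, multiplication by $\Gamma(x,t,U)$ is bounded on $W$, with Lipschitz dependence on $(t,u)$ in bounded sets. ∎

### 5.3. Proof of Theorem 1

**Approximate solutions.** Let $u_0^\varepsilon,f^\varepsilon$ be the convolutions in $x$ of $u_0,f$ with a compactly supported mollifier at scale $\varepsilon\in(0,1]$. Mollification is uniformly bounded on $W$ and on each $H^m$, and

$$
\|u_0^\varepsilon-u_0\|+\|f^\varepsilon-f\|_{L^1L^2}\le C\lambda\varepsilon .
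$$

The problem $\partial_tu+\varepsilon\Delta^2u=\mathcal N(u)+f^\varepsilon$, $u(0)=u_0^\varepsilon$, is equivalent to

$$
u(t)=\mathcal S_\varepsilon(t)u_0^\varepsilon+\int_0^t\mathcal S_\varepsilon(t-t')\bigl(\mathcal G(t',u)+f^\varepsilon\bigr)\,dt'. \tag{16}
$$

By Lemma 7 and the contraction principle, it has a local solution $u^\varepsilon\in C_tY$, which continues as long as its $Y$ norm stays bounded. The operator $\mathcal S_\varepsilon(t)$ gains three derivatives at the integrable cost $(\varepsilon t)^{-3/4}$, while $\mathcal G$ loses two. So (16) and induction give $u^\varepsilon\in C_tH^m$ for every $m$. Also,

$$
\|u^\varepsilon(t)\|_W\le C_0\lambda+C_0\int_0^t\|\mathcal G(t',u^\varepsilon)\|_Z\,dt', \tag{17}
$$

where $C_0\ge1$ depends only on $n,N,k,s$.

**Uniform bounds.** Put $M=C_0\lambda+2$. Assume (2) and $\varepsilon\le T_*$, with $T_*$ still to be chosen. Suppose that $u^\varepsilon$ exists and satisfies $\|u^\varepsilon\|_W\le M$ on $[0,T']\subset[0,T]$. Let $A,B_1,B_2$ be the coefficients of the pair $(u^\varepsilon,u^\varepsilon)$. By §5.1 they satisfy (9), with $\Lambda$ independent of $\varepsilon$ and $T'$.

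The equation and (2) give $\|u^\varepsilon(t)-u_0\|\le C(M)T_*$. Interpolating with the $H^k$ bound, and using $H^{k-1}\subset C^2_b$, we get

$$
\|A(t)-A_0\|_{C^1}\le C(M)\,T_*^{1/k}.
$$

Choose $T_*$ so that the right side is at most $\eta(\Lambda,L)$. By Corollary 4,

$$
\ell(A(t))\le L'. \tag{18}
$$

Apply Proposition 5 to $v=\langle D\rangle^mu^\varepsilon$, and use Lemma 6 and Gronwall's inequality. For every $m\ge s$ for which the right side is finite,

$$
\sup_{[0,T']}\|u^\varepsilon\|_{H^m}\le C(m,M,L)\bigl(\|u_0\|_{H^m}+\|f\|_{L^1H^m}\bigr). \tag{19}
$$

No smallness of $T_*$ depending on $m$ is needed here.

The case $m=s$ bounds $u^\varepsilon$ in $Y$. Then (17) and Lemma 7 give

$$
\|u^\varepsilon(t)\|_W\le C_0\lambda+C(M,L)T_*\le M-1,
$$

after decreasing $T_*$ once more. By continuity, $u^\varepsilon$ exists on all of $[0,T]$, and satisfies $\|u^\varepsilon\|_W\le M$, (18) and (19) there. The number $T_*$ has the stated dependence.

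**Convergence.** The difference $w=u^\varepsilon-u^{\varepsilon'}$ solves

$$
\partial_tw+\varepsilon\Delta^2w=\mathcal N(u^\varepsilon)-\mathcal N(u^{\varepsilon'})+(\varepsilon'-\varepsilon)\Delta^2u^{\varepsilon'}+f^\varepsilon-f^{\varepsilon'} .
$$

By (14), (18), Proposition 5 with $m=0$ and Gronwall's inequality, $\sup_t\|w\|\le C(\varepsilon+\varepsilon')$. Interpolating with (19), we see that $u^\varepsilon$ converges in $C([0,T];H^{s-1})$ to a solution $u$ of (1). In particular $\partial_tu-f=\mathcal N(u)\in C([0,T];H^{s-3})$.

The limit is bounded and weakly continuous in $Y$, so $\mathcal G(t,u)\in L^\infty Z$. Duhamel's formula with $\varepsilon=0$ and Lemma 7 then give $u\in C([0,T];Z)\subset C([0,T];W)$. This proves (3).

**Higher regularity.** Estimate (19) with $m=s'$ holds on the same interval $[0,T]$. It gives (3) with $s'$ in place of $s$.

**Uniqueness.** The matrix $a(x,t,U)$ of the solution just constructed is within $\eta$ of $A_0$ in $C^1$, so it satisfies (18). Let $u'\in C([0,T];W)$ be another solution. The coefficients of the pair $(u,u')$ satisfy (9) for some $\Lambda$. Then (14) and Proposition 5 with $m=\varepsilon=0$ give

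$$
\|(u-u')(t)\|\le C\int_0^t\|u-u'\|\,dt'.
$$

Hence $u'=u$. ∎

## Appendix. Two examples concerning the statement

These examples justify points 1 and 3 of §1.1. They are not used in the proof. In both, $s$ is large and (H1)–(H4) of [KPRV2] hold.

### Example A. The literal divergence form with $a=a(\nabla u)$ may have no solution

Let $n\ge2$ and let $A_\infty$ have any signature. Put $p^0=e_1+ie_2\in\mathbb C^n$ and

$$
\Theta(p)_{jl}=\operatorname{Im}\bigl(\bar p_j\,p^0_l+\bar p_l\,p^0_j\bigr),\qquad a(p)=A_\infty-\delta\,\zeta(p)\,\Theta(p),
$$

where $\zeta\in C_c^\infty(\mathbb C^n;\mathbb R)$ equals $1$ near $p^0$. Choose a compactly supported $u_0\in H^s$ with $\nabla u_0(0)=p^0$ that is not smooth in any neighbourhood of $0$. For small $\delta>0$, the matrix $a$ is uniformly non-degenerate. Also $a(\nabla u_0)$ is non-trapping, because $Xg\ge\frac12$ everywhere.

Suppose $u\in C([0,T];H^{s-1})$ solves $\partial_tu=-i\operatorname{div}(a(\nabla u)\nabla u)$ with $u(0)=u_0$. Then $w(t)=u(-t)$ solves $\partial_tw=\operatorname{div}\mathcal A(\nabla w)$ for $-T\le t\le0$, where $\mathcal A(p)=ia(p)p$. Note that $\Theta(p^0)=0$. For $\pi=z\xi$ with $z\in\mathbb C$ and $\xi\in\mathbb R^n$, we find

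$$
\operatorname{Re}\bigl(\bar\pi\cdot D\mathcal A(p^0)\pi\bigr)=\frac\delta2\sum_{j,l}\Theta(\pi)_{jl}^2\ \ge\ \delta|z|^2|\xi|^2 .
$$

Here we used $\Theta(\pi)=\xi\otimes y+y\otimes\xi$, where $y=\operatorname{Im}(\bar zp^0)$ has length $|z|$.

So $(\operatorname{Re}w,\operatorname{Im}w)$ solves a smooth, strongly parabolic system in a cylinder $\{|x|<\rho\}\times(-\rho,0]$, and $\nabla^2w$, $\partial_tw$ are Hölder continuous. By interior regularity for parabolic systems [F, Ch. 9], such a solution is smooth in the cylinder, including at the final time. Thus $u_0$ is smooth near $0$, a contradiction.

### Example B. The lifespan is not uniform over bounded sets of forces in $L^1Y$

The mechanism is the known growth along a trapped ray; compare [I].

Let $n=2$, $A_\infty=I$ and $\alpha_0=(1+|x|^2)^2/4$. Choose a smooth $\alpha(x,u)>0$ that equals $1$ if $|x|\ge4$ or $|u-1|\ge1$, and equals $\alpha_0$ if $|x|\le3$ and $|u-1|\le\frac12$. Let $\zeta_1\in C_c^\infty$ equal $1$ on $|x|\le3$. Let $\gamma(t)=e^{-1/t}$ for $t>0$ and $\gamma(t)=0$ otherwise. With $\vartheta$ the polar angle and $0<\tau<1$, consider

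$$
\partial_tu=-i\alpha(x,u)\Delta u-i\gamma(t-\tau)\zeta_1\,\partial_\vartheta u+f,\qquad u(0)=0 .
$$

The initial metric is flat, and the bounds on the coefficients are uniform in $\tau$.

The functions $\varphi_m=\bigl(2(x_1+ix_2)/(1+|x|^2)\bigr)^m$ are spherical harmonics in stereographic coordinates. They satisfy

$$
\alpha_0\Delta\varphi_m=-m(m+1)\varphi_m,\qquad -i\partial_\vartheta\varphi_m=m\varphi_m .
$$

Also $|\varphi_m|\le1$, with equality on $|x|=1$, and $|\varphi_m|\le(4/5)^m$ for $|x|\ge2$. Put

$$
v=\zeta_1\Bigl(1+\delta\sum_{m\ge1}e^{-\sqrt m}\varphi_m\Bigr)\in C_c^\infty,
$$

with $\delta>0$ so small that $|v-1|\le\frac14$ on $|x|\le3$. Define $f$ on $[0,\tau]$ so that $u_*=tv/\tau$ solves the equation there, and let $f=0$ afterwards. Then $\|f\|_{L^1Y}$ is bounded independently of $\tau$.

We claim that no solution $u\in C([0,T];H^{s-1})$ exists with $T>\tau$. Suppose one does. On $[0,\tau]$, the difference $w=u-u_*$ satisfies $\partial_tw=-i\alpha(x,u)\Delta w+O(|w|)$. Gronwall's inequality for $\int|w|^2/\alpha(x,u)\,dx$ gives $w=0$, so $u(\tau)=v$. By continuity, $\alpha(x,u)=\alpha_0$ on $|x|\le3$ during some interval $[\tau,\tau']$.

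Let $\zeta_2\ge0$ be a radial cutoff supported in $|x|<3$ and equal to $1$ on $|x|\le2$. Put $d_m(t)=\int u\,\zeta_2\,\bar\varphi_m\,\alpha_0^{-1}dx$. On $[\tau,\tau']$, integration by parts gives

$$
d_m'=\bigl(im(m+1)+m\gamma(t-\tau)\bigr)d_m+O\bigl(m(4/5)^m\bigr).
$$

Since $d_m(\tau')=O(1)$, integrating backwards gives $|d_m(\tau)|\le Ce^{-cm}$. But

$$
d_m(\tau)=\delta e^{-\sqrt m}\int\zeta_2|\varphi_m|^2\alpha_0^{-1}\,dx\ge c\,m^{-1}e^{-\sqrt m},
$$

a contradiction. So the lifespan is at most $\tau$, which is arbitrarily small.
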